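# Proton and antiproton number cumulants in a modified van der Waals hadron resonance gas in pair equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study proton and antiproton correlation functions in a van der Waals hadron resonance gas whose parameters depend arbitrarily on temperature and densities. Chemical equilibrium of baryon–antibaryon pair creation gives a first-order equation for the generating function, valid for any distribution of net baryon number. In a homogeneous source it determines all antiproton and mixed correlation functions from the proton ones. For the ideal gas we solve it in closed form to all orders. Baryon transport alone then cannot split the second-order proton and antiproton correlations, as seen in the "antiproton puzzle". For inhomogeneous sources we bound its effect. Energy conservation does produce a splitting, acting like an excluded volume of about 9 fm³. In a static fireball with lattice QCD input and no fitted parameter, it strengthens the antiproton anticorrelation by a factor of 2–3 at $\sqrt{s_{NN}}=19.6$–$62.4$ GeV and changes the proton one by less than 5%.

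## I. Introduction

Whether the crossover of quantum chromodynamics (QCD) turns into a first-order transition at large baryochemical potential $\mu_B$ is an open question. Proton number cumulants are sensitive to the critical point that would separate the two regimes [1], and the STAR Collaboration has measured them over a wide energy range [2,3]. Their interpretation requires a baseline that describes protons and antiprotons together.

The van der Waals hadron resonance gas (VDWHRG) adds an attraction $a$ and an excluded volume $b$ to the ideal gas [4]. In ref. [5], the authors fit $a$ and $b$ to lattice QCD as exponential functions of $\mu_B/T$ and compare grand canonical cumulants with the data. They report agreement for protons, but only a qualitative description of antiprotons. Their calculation contains no conservation law.

Baryon conservation is solved for the ideal gas in refs. [6–8] and combined with interactions in refs. [9,10]. In ref. [11], the correction for global conservation laws is given to all orders. That method admits energy as a conserved quantity, although the resulting baseline imposes only baryon number. In ref. [12], baryon susceptibilities are extracted from data through maximum-entropy freeze-out [13].

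The antiprotons remain unexplained. In ref. [14], the authors show that an ideal gas with global baryon conservation and volume fluctuations has equal reduced second-order correlations for protons and antiprotons. In the data, antiprotons are clearly more anticorrelated at $\sqrt{s_{NN}}\le62.4$ GeV. The excluded volume of ref. [9] gives far too small a difference. A model with two independent sources gives too large a difference at $\sqrt{s_{NN}}\le39$ GeV. The authors leave the description by a single fireball as an open problem.

Here we derive relations between proton and antiproton cumulants that hold for any thermodynamically consistent modification of the VDWHRG and any distribution of net baryon number. We then show that energy conservation generates the splitting within a single fireball. Our starting point is detailed balance for pair creation, used at fixed charge in ref. [15]. Equilibrium conditioned on conserved densities is also the idea behind ref. [13], and microcanonical variances are known from refs. [16,17]. To our knowledge, the all-order relations, the bound, and the application of energy conservation to the splitting are new.

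Section II contains the model and the derivations. Section III discusses their consequences, and section IV summarizes.

## II. Formulation

Consider a cell of volume $V$ with $N$ baryons and $\bar N$ antibaryons, of densities $n$ and $\bar n$. Let $W(N,\bar N)$ be its statistical weight, summed over species, momenta and mesons. In the VDWHRG with Boltzmann statistics,

$$
W=w(N)\,w(\bar N),\qquad w(N)=\frac{[\phi\,(V-bN)]^N}{N!}\,e^{aN^2/VT},\tag{1}
$$

where $\phi(T)$ is the ideal baryon density at $\mu_B=0$. The ideal gas has $a=b=0$. The effect of adding one pair is measured by

$$
\Lambda(N,\bar N)=(N+1)(\bar N+1)\,\frac{W(N+1,\bar N+1)}{W(N,\bar N)} .\tag{2}
$$

We allow any weight with a regular thermodynamic limit. By this we mean that $V^{-1}\ln W\to\sigma(n,\bar n)$ with $\sigma$ smooth, and that, locally uniformly,

$$
\frac{\Lambda}{V^2}\to e^{\Phi},\qquad \Phi=\ln(n\bar n)+\partial_+\sigma,\qquad \partial_+\equiv\partial_n+\partial_{\bar n}.\tag{3}
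$$

At fixed temperature, $-T\sigma$ is the free energy density. For an isolated cell, $\sigma$ is the entropy density at fixed energy.

This class contains parameters $a$ and $b$ that depend on $T$, $n$ and $\bar n$, as well as baryon–antibaryon interactions. The state dependence proposed in ref. [5] has to be expressed through these variables. With an explicit dependence on $\mu_B$, the derivative $\partial P/\partial\mu_B$ of the pressure acquires extra terms and no longer equals $n-\bar n$.

We define

$$
\gamma=-\partial_n\Phi,\qquad\bar\gamma=-\partial_{\bar n}\Phi,\qquad X=n\gamma,\qquad\bar X=\bar n\bar\gamma .\tag{4}
$$

For Eq. (1), $\Phi=2\ln\phi+\psi(n)+\psi(\bar n)$ with $\psi(n)=\ln(1-bn)-bn/(1-bn)+2an/T$. Hence

$$
\gamma=\frac{b\,(2-bn)}{(1-bn)^2}-\frac{2a}{T},\tag{5}
$$

and $\bar\gamma$ is the same function of $\bar n$.

A fireball consists of finitely many cells $i$ with net baryon numbers $B_i=N_i-\bar N_i$. We say that it is in *pair equilibrium* if its probability distribution is

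$$
\mathcal P=\Pi(B_1,B_2,\dots)\prod_iW_i(N_i,\bar N_i),\tag{6}
$$

with an arbitrary function $\Pi\ge0$. The grand canonical ensemble, global or local conservation, and fluctuations of the $B_i$ due to stopping or diffusion differ only in $\Pi$.

Each baryon of cell $i$ is registered as a proton with probability $\alpha_i$, and each antibaryon as an antiproton with probability $\bar\alpha_i$ [18]. In $G=\langle\prod_iz_i^{N_i}\bar z_i^{\bar N_i}\rangle$ we therefore put $z_i=1+\alpha_ix$ and $\bar z_i=1+\bar\alpha_i\bar x$. The correlation functions (factorial cumulants), their reduced forms and the splitting are

$$
C_{mk}=\partial_x^m\partial_{\bar x}^k\ln G\Big|_{x=\bar x=0},\qquad c_{mk}=\frac{C_{mk}}{C_{10}^m\,C_{01}^k},\qquad\mathcal S=c_{20}-c_{02}.\tag{7}
$$

The data have $\mathcal S>0$ [14]. For a single cell, $c_{mk}$ does not depend on the acceptance.

For large systems we assume that $V^{-1}\ln G$ converges uniformly in a complex neighbourhood of $z_i=\bar z_i=1$ when all volumes grow in proportion. The limiting densities must be positive and lie where Eq. (3) holds. This is the usual assumption of extensive cumulants, and it excludes phase coexistence. Results not marked as exact hold at leading order in the volume.

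We now derive the basic equation. Adding a pair to a cell leaves $\Pi$ unchanged. Suppressing the cell index, we have

$$
(N+1)(\bar N+1)\,\mathcal P(N+1,\bar N+1)=\Lambda(N,\bar N)\,\mathcal P(N,\bar N).
$$

Let $\langle\cdot\rangle_z$ be the average in the distribution reweighted by $\prod_i z_i^{N_i}\bar z_i^{\bar N_i}$, with real $z_i,\bar z_i$ near 1. Multiplying by this factor and by a function $F(N,\bar N)$, and summing, gives

$$
\langle N\bar N\,F(N-1,\bar N-1)\rangle_z=z\bar z\,\langle\Lambda F\rangle_z .\tag{8}
$$

In the ideal gas at fixed temperature, $\Lambda=V^2\phi^2$ is constant. The choice $F=1$ then gives, exactly and at any size,

$$
\partial_z\partial_{\bar z}G=V^2\phi^2\,G .\tag{9}
$$

In the general case the reweighted variances are $O(V)$. By Chebyshev's inequality, the densities converge in probability to $n=V^{-1}z\partial_z\ln G$ and $\bar n=V^{-1}\bar z\partial_{\bar z}\ln G$. Choose for $F$ a continuous function of the densities that equals 1 at this point and vanishes outside a small neighbourhood. Dividing Eq. (8) by $V^2$ and using Eq. (3), we obtain for each cell the *pair equation*

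$$
n\,\bar n=z\bar z\,e^{\Phi(n,\bar n)} .\tag{10}
$$

It is a first-order partial differential equation for $\ln G$ in which $\Pi$ does not appear. From here on, $N$ and $\bar N$ denote mean values except inside covariances.

Let the accepted particles come from one cell. This need not be the whole fireball, since summing over the other cells only changes $\Pi$. We claim that if $1+\bar X\neq0$, then $\Phi$, $V$, the mean densities and $c_{20},\dots,c_{m+k,0}$ determine $c_{mk}$.

To prove this, put $H=V^{-1}\ln G$ and write Eq. (10) as

$$
\ln H_z+\ln H_{\bar z}-\Phi(zH_z,\bar zH_{\bar z})=0 .
$$

At $z=\bar z=1$, the derivative of the left side with respect to $H_{\bar z}$ is $(1+\bar X)/\bar n\ne0$. The implicit function theorem therefore gives $H_{\bar z}=\mathcal F(z,\bar z,H_z)$. Applying $\partial_z^m\partial_{\bar z}^{k-1}$ expresses $\partial_z^m\partial_{\bar z}^kH$ through derivatives of total order at most $m+k$ that contain fewer than $k$ derivatives in $\bar z$. Induction on $k$ proves the claim.

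At second order, we differentiate once with respect to $z$ or $\bar z$ and use $H_{zz}=Nn\,c_{20}$, $H_{z\bar z}=N\bar n\,c_{11}$ and $H_{\bar z\bar z}=\bar N\bar n\,c_{02}$. This gives

$$
\begin{aligned}
(1+X)\,c_{20}+(1+\bar X)\,c_{11}&=-X/N,\\
(1+\bar X)\,c_{02}+(1+X)\,c_{11}&=-\bar X/\bar N .
\end{aligned}\tag{11}
$$

For the ideal gas at fixed temperature the recursion has a closed solution. With $R(u)=1+\sum_{j\ge1}c_{j+1,0}\,u^j/j!$, it is

$$
c_{m,k+1}=\frac{(-1)^k}{2k+1}\,\frac{d^{\,m+k}}{du^{m+k}}\,R(u)^{-(2k+1)}\bigg|_{u=0},\qquad m,k\ge0 .\tag{12}
$$

To derive it, set $u=N(z-1)$, $v=\bar N(\bar z-1)$ and $h=\ln G=\sum c_{mk}u^mv^k/(m!\,k!)$. Equation (10) becomes $h_uh_v=1$, with $h_u(u,0)=R(u)$. Differentiating in $u$ shows that $p=h_u$ obeys $p_v+p^{-2}p_u=0$. Thus $p$ is constant along straight characteristics, and

$$
h_v(u,v)=\frac1{R(u_0)},\qquad u_0=u-\frac{v}{R(u_0)^2}.
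$$

Lagrange's reversion theorem, together with $R^{-2k}(R^{-1})'=(R^{-2k-1})'/(2k+1)$, gives

$$
h_v=\frac1R+\sum_{k\ge1}\frac{(-v)^k}{k!}\,\partial_u^{k-1}\!\left[R^{-2k}(R^{-1})'\right]
=\sum_{k\ge0}\frac{(-v)^k}{k!\,(2k+1)}\,\partial_u^kR^{-(2k+1)} .
$$

The Taylor coefficients of this expression are Eq. (12).

We next treat an inhomogeneous fireball. Let its cells be thermodynamically stable, at fixed temperatures, and free of baryon–antibaryon interactions, as in the VDWHRG. The grand canonical variances of $N_i$, $\bar N_i$ and $B_i$ are

$$
k_i=\frac{N_i}{1+X_i},\qquad\bar k_i=\frac{\bar N_i}{1+\bar X_i},\qquad\chi_i=k_i+\bar k_i .
$$

Define

$$
q_i=\frac{\alpha_ik_i}{C_{10}\sqrt{\chi_i}},\qquad\bar q_i=\frac{\bar\alpha_i\bar k_i}{C_{01}\sqrt{\chi_i}},\qquad K_{ij}=\delta_{ij}-\frac{\mathrm{cov}(B_i,B_j)}{\sqrt{\chi_i\chi_j}} .\tag{13}
$$

Differentiate the logarithm of Eq. (10) for cell $i$ with respect to $\ln z_j$ and $\ln\bar z_j$. The result says that $\xi_i=\delta N_i/k_i+\delta\bar N_i/\bar k_i$ satisfies $\mathrm{cov}(\xi_i,N_j)=\mathrm{cov}(\xi_i,\bar N_j)=\delta_{ij}$. Hence $\xi_i$ is uncorrelated with every $B_j$, and $\mathrm{cov}(\xi_i,\xi_j)=\delta_{ij}\chi_i/(k_i\bar k_i)$. Since

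$$
\delta N_i=\frac{k_i}{\chi_i}(\bar k_i\xi_i+\delta B_i),\qquad\delta\bar N_i=\frac{\bar k_i}{\chi_i}(k_i\xi_i-\delta B_i),
$$

we find

$$
\mathrm{cov}(N_i,N_j)=\delta_{ij}k_i-\frac{k_ik_jK_{ij}}{\sqrt{\chi_i\chi_j}},\qquad
\mathrm{cov}(N_i,\bar N_j)=\frac{k_i\bar k_jK_{ij}}{\sqrt{\chi_i\chi_j}},
$$

and the analogous expression for antibaryons. Folding with the acceptance gives

$$
c_{20}=c_{20}^{\rm gc}-q^TKq,\qquad c_{02}=c_{02}^{\rm gc}-\bar q^TK\bar q,\qquad c_{11}=q^TK\bar q,\tag{14}
$$

where $c_{20}^{\rm gc}=\sum_i\alpha_i^2(k_i-N_i)/C_{10}^2$, and similarly for $c_{02}^{\rm gc}$.

Suppose that the total baryon number is fixed, and that no linear combination of the $B_i$ fluctuates more than in the grand canonical ensemble. Then $0\le K\le1$ and $Ke=e$, where $e$ is the unit vector with $e_i\propto\sqrt{\chi_i}$. Let $\mathcal S_0$ be the splitting for global conservation alone, $K=ee^T$, and let $\perp$ denote components orthogonal to $e$. Then

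$$
\mathcal S\le\mathcal S_0+\tfrac12\Big(|\bar q_\perp|^2-|q_\perp|^2+|\bar q_\perp-q_\perp|\,|\bar q_\perp+q_\perp|\Big).\tag{15}
$$

Indeed, $\mathcal S-\mathcal S_0=\mathrm{Tr}\,(K_\perp A)$ with $A=\bar q_\perp\bar q_\perp^T-q_\perp q_\perp^T$ and $0\le K_\perp\le1$. On the plane spanned by the two vectors, $A$ has trace $|\bar q_\perp|^2-|q_\perp|^2$ and determinant $(q_\perp\!\cdot\bar q_\perp)^2-|q_\perp|^2|\bar q_\perp|^2\le0$. It therefore has at most one positive eigenvalue, which is the last term of Eq. (15). Equality holds when $K_\perp$ projects on the corresponding eigenvector, that is, when one further combination of the $B_i$ is conserved.

We now impose the conservation laws on a homogeneous fireball. At fixed $B$ we have $n=\bar n+B/V$, and Eq. (10) gives $d\bar n/d\ln z=1/J$, where

$$
J=-\partial_+^2\sigma=\frac1n+\frac1{\bar n}+\gamma+\bar\gamma
$$

is positive in a stable state. The baryon and antibaryon numbers thus share the cumulants

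$$
\kappa_j=V\left(\frac1J\frac{d}{d\bar n}\right)^{j-1}\bar n,\qquad j\ge2,\tag{16}
$$

with derivatives taken at fixed $B$. The correlation functions of any order follow from the usual linear relations, with $\kappa_1=N$ or $\bar N$.

Define $Y=n(\gamma+\bar\gamma)$ and $D=N+\bar N+Y\bar N$. Then $\kappa_2=N\bar N/D$, and

$$
c_{20}=-\frac{1+Y\bar N/N}{D},\qquad c_{02}=-\frac{1+Y}{D},\qquad c_{11}=\frac1D,\qquad\mathcal S=\frac{YB}{ND}.\tag{17}
$$

For $B>0$, the splitting has the sign of $Y$ and increases with $Y$.

If the energy density $e$ is fixed instead of the temperature, $\sigma$ is the Legendre transform

$$
\sigma_E(n,\bar n)=\min_\beta\,[\beta e+\sigma_T(\beta,n,\bar n)],\qquad\beta=1/T .
$$

Let $\epsilon=(\partial e/\partial n)_{T,\bar n}$, $\bar\epsilon=(\partial e/\partial\bar n)_{T,n}$ and $c_V=(\partial e/\partial T)_{n,\bar n}>0$. From $\partial_\beta\sigma_T=-e$ we get $\partial_\beta^2\sigma_T=T^2c_V$ and $\partial_\beta\partial_+\sigma_T=-(\epsilon+\bar\epsilon)$. Differentiating twice at the minimum gives $\partial_+^2\sigma_E=\partial_+^2\sigma_T-(\epsilon+\bar\epsilon)^2/(T^2c_V)$. Therefore

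$$
Y=Y_T+\frac{n\,(\epsilon+\bar\epsilon)^2}{T^2c_V},\tag{18}
$$

where $Y_T$ is the value at fixed temperature. Energy conservation increases the splitting for every interaction.

Finally, for the ideal Boltzmann gas we can include arbitrary inhomogeneity, flow and momentum cuts. Label the primordial hadrons of a grand canonical event by $l$, with baryon numbers $B_l$ and center-of-mass energies $E_l$. Put

$$
\chi=N+\bar N,\qquad r=\frac1\chi\Big\langle\sum_lB_lE_l\Big\rangle,\qquad\Delta=\Big\langle\sum_l(E_l-rB_l)^2\Big\rangle .
$$

Emission is Poissonian, so the totals $B$ and $E-rB$ are uncorrelated and have variances $\chi$ and $\Delta$. Let $\epsilon_p$ and $\epsilon_{\bar p}$ be the mean energies of the primordial particles that end up as accepted protons and antiprotons. The covariances with $(B,E-rB)$ are $C_{10}(1,\epsilon_p-r)$ for protons and $C_{01}(-1,\epsilon_{\bar p}+r)$ for antiprotons.

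At leading order, fixing uncorrelated extensive quantities $Q$ subtracts $\sum_Q\mathrm{cov}(O,Q)\,\mathrm{cov}(O',Q)/\mathrm{var}\,Q$ from $\mathrm{cov}(O,O')$ [11,16]. Hence

$$
c_{20}=-\frac1\chi-\frac{(\epsilon_p-r)^2}{\Delta},\qquad c_{02}=-\frac1\chi-\frac{(\epsilon_{\bar p}+r)^2}{\Delta},\qquad c_{11}=\frac1\chi-\frac{(\epsilon_p-r)(\epsilon_{\bar p}+r)}{\Delta},\tag{19}
$$

and

$$
\mathcal S=\frac{(\epsilon_p+\epsilon_{\bar p})(2r+\epsilon_{\bar p}-\epsilon_p)}{\Delta}.\tag{20}
$$

As a check, a static source with $\epsilon_p=\epsilon_{\bar p}=\epsilon$ has $r=\epsilon B/\chi$ and $\Delta=VT^2c_V+4\epsilon^2N\bar N/\chi$. Equation (19) then reduces to Eqs. (17) and (18).

## III. Results and Discussion

We begin with the ideal gas at fixed temperature. The lowest orders of Eq. (12) are

$$
\begin{aligned}
c_{02}&=c_{20}, & c_{11}&=-c_{20},\\
c_{03}&=6c_{20}^2-c_{30}, & c_{21}&=2c_{20}^2-c_{30},\\
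c_{04}&=c_{40}-24c_{20}c_{30}+72c_{20}^3,\quad & c_{12}&=c_{30}-4c_{20}^2 .
\end{aligned}\tag{21}
$$

For global conservation, ref. [14] gives $c_{20}=-1/\chi$, $c_{30}=(3-\rho)/\chi^2$ and $c_{40}=-3(5-4\rho+\rho^2)/\chi^3$, with $\rho=B/\chi$. Equation (21) returns $c_{03}=(3+\rho)/\chi^2$ and $c_{04}=-3(5+4\rho+\rho^2)/\chi^3$, as found there. Our relations hold for every $\Pi$ with extensive cumulants. In this class, all net-proton cumulants follow from the proton cumulants and the mean antiproton number.

The maximum-entropy mapping in Eq. (2) of ref. [12] reads $c_{mk}=(-1)^kc_{m+k,0}$ for one cell. This is the linear part of Eq. (12), which supplies the nonlinear terms to all orders. For example, $c_{30}+c_{03}$ equals $6c_{20}^2$ rather than zero.

At finite size, Eq. (9) gives $F_{m+1,k+1}=F_{11}F_{mk}$ for the accepted factorial moments of one cell. It also says that $h_{uv}+h_uh_v$ is constant. Differentiating this once gives $c_{20}+c_{11}+c_{21}=0$ and $c_{02}+c_{11}+c_{12}=0$, so that $\mathcal S=c_{12}-c_{21}$ exactly.

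These results narrow the possible explanations of the puzzle. In an ideal gas in pair equilibrium at fixed temperatures, Eq. (14) gives $\mathcal S=0$ for every $K$ whenever accepted protons and antiprotons have the same emission profile, $q=\bar q$. This covers any flow and any common momentum cut at uniform freeze-out conditions. Local conservation, diffusion and stopping fluctuations can then produce no splitting. They act only through a difference of profiles or through interactions, and for sub-thermal fluctuations Eq. (15) limits their effect. Volume fluctuations shift $c_{20}$ and $c_{02}$ equally [14].

We turn to the interactions. At low density and locally constant $a$ and $b$, Eqs. (5) and (18) give

$$
Y\simeq4n\left(b-\frac aT+\frac{\epsilon^2}{T^2c_V}\right).\tag{22}
$$

The fits of ref. [5] at $\mu_B/T=0,1,2$ have $b=4.3,\ 2.3,\ 1.3$ fm³. For $T\le166$ MeV, the corresponding values of $a/T$ exceed $9.9,\ 4.7,\ 1.6$ fm³. At this order and at fixed temperature, these parameters give a splitting of the wrong sign.

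The last term of Eq. (22) is absent from grand canonical thermodynamics, so no fit of $a$ and $b$ to the lattice pressure contains it. Its origin is that creating a pair costs an energy $2\epsilon$. This cools the system and makes the next pair less likely. When $\bar N\ll N$, every antibaryon pays this cost, while most baryons are present anyway.

We estimate this term at $T=150$ MeV by matching an ideal gas to lattice QCD at $\mu_B=0$. In such a gas,

$$
\phi=\tfrac12\chi_2^BT^3,\qquad\frac\epsilon T=3+\frac{d\ln\chi_2^B}{d\ln T},\qquad c_V=c_V^{\rm lat}-\frac{2\phi\epsilon^2}{T^2},
$$

where $c_V^{\rm lat}$ is the heat capacity at fixed $\mu_B=0$. Ref. [19] gives $\chi_2^B=0.0689,\ 0.0878,\ 0.1085$ at $T=145,\ 150,\ 155$ MeV, so $\epsilon/T\simeq9.8$. The parametrization of the pressure in ref. [20] gives $c_V^{\rm lat}/T^3\simeq32.7$, so $c_V/T^3\simeq24.3$. With $n=\phi\sqrt{N/\bar N}$ and $Y_T=0$,

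$$
\frac{\epsilon^2}{T^2c_V}\simeq9\ {\rm fm}^3,\qquad Y\simeq0.69\sqrt{N/\bar N}.\tag{23}
$$

This is an order of magnitude above the excluded volume $b=1$ fm³ used in ref. [9]. We have neglected the change of $T$ and $c_V$ with $\mu_B$, and we therefore stop at 19.6 GeV.

**Table I.** Equations (17) and (23) for central Au+Au collisions, with $B$ and $\bar N$ from Table I of ref. [14]. The last four columns are in units of $10^{-3}$. The last two are the models of that reference: baryon conservation alone, $-c_{20}=-c_{02}=1/\chi$, and two sources, $-c_{02}=1/(2\bar N)$.

| $\sqrt{s_{NN}}$ (GeV) | $B$ | $\bar N$ | $Y$ | $-c_{20}$ | $-c_{02}$ | $1/\chi$ | $1/(2\bar N)$ |
|---|---|---|---|---|---|---|---|
| 19.6 | 341 | 24.4 | 2.7 | 2.6 | 8.1 | 2.6 | 20.5 |
| 27 | 344 | 33.4 | 2.3 | 2.5 | 6.8 | 2.4 | 15.0 |
| 39 | 343 | 54.6 | 1.9 | 2.3 | 5.2 | 2.2 | 9.2 |
| 62.4 | 341 | 86.2 | 1.5 | 2.0 | 3.9 | 1.9 | 5.8 |
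| 200 | 346 | 235 | 1.1 | 1.3 | 1.9 | 1.2 | 2.1 |

Table I shows that the protons are nearly unaffected, while the antiproton anticorrelation grows by a factor of 2–3 between 19.6 and 62.4 GeV. By Eq. (17), $c_{02}$ lies strictly between the two earlier models whenever $0<Y<B/\bar N$, which holds in every row. This is the interval in which ref. [14] finds the data at $\sqrt{s_{NN}}\le39$ GeV. At 200 GeV our estimate retains a small splitting that the data do not require.

The size of the effect depends on which energy is fixed. Table I also applies to a flowing fireball with uniform $T$ and $\mu_B$ if the sum of rest-frame energies is fixed. At given $B$ and volume this amounts to fixing the entropy, which ideal hydrodynamics conserves.

If only the center-of-mass energy is fixed, Eq. (20) applies. The splitting is still positive when $\epsilon_p=\epsilon_{\bar p}$ and baryons carry more energy than antibaryons. However, at uniform $T$ and $\mu_B$, longitudinal boosts with mean Lorentz factor $\Gamma$ multiply $r$ by $\Gamma$ and $\Delta$ by at least $\Gamma^2$. The splitting is then smaller by roughly $1/\Gamma$, which matters most at 200 GeV. Event-by-event fluctuations of the energy at fixed $B$ also reduce it.

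The mechanism can be tested with the proton–antiproton covariance. Equation (19) gives

$$
c_{20}+c_{02}+2c_{11}=-\frac{(\epsilon_p+\epsilon_{\bar p})^2}{\Delta}.\tag{24}
$$

For an ideal gas at fixed temperature with $q=\bar q$, this combination vanishes for any baryon transport, and volume fluctuations make it positive.

## IV. Summary

We derived a pair equation for the van der Waals hadron resonance gas with arbitrary temperature- and density-dependent parameters. It holds for any net-baryon distribution with extensive cumulants. In a homogeneous source it fixes all antiproton and mixed correlation functions in terms of the proton ones, with the closed form (12) for the ideal gas. For inhomogeneous sources it gives the bound (15) on the splitting that baryon transport can produce.

With exact baryon conservation, the splitting in a homogeneous fireball is governed by the single number $Y$, to which energy conservation always adds a positive term. A single fireball therefore produces stronger antiproton than proton anticorrelations without new interactions or a second source.

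The numbers in Table I are estimates, and we have not made a point-by-point comparison with the data. That requires evaluating Eq. (19) on a hydrodynamic freeze-out surface. It also requires charge and strangeness conservation, initial-state fluctuations and annihilation after freeze-out, none of which is included here.

## References

[1] M. A. Stephanov, Phys. Rev. Lett. **102**, 032301 (2009).

[2] M. S. Abdallah *et al.* (STAR), Phys. Rev. C **104**, 024902 (2021).

[3] B. E. Aboona *et al.* (STAR), Phys. Rev. Lett. **135**, 142301 (2025).

[4] V. Vovchenko, M. I. Gorenstein and H. Stoecker, Phys. Rev. Lett. **118**, 182301 (2017).

[5] K. K. Pradhan, R. Scaria, D. Sahu and R. Sahoo, arXiv:2308.09337.

[6] P. Braun-Munzinger, B. Friman, K. Redlich, A. Rustamov and J. Stachel, Nucl. Phys. A **1008**, 122141 (2021).

[7] M. Barej and A. Bzdak, arXiv:2006.02836.

[8] B. Friman and K. Redlich, arXiv:2205.07332.

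[9] V. Vovchenko, V. Koch and C. Shen, Phys. Rev. C **105**, 014904 (2022).

[10] B. Friman, K. Redlich and A. Rustamov, arXiv:2508.18879.

[11] R. Poberezhniuk, V. A. Kuznietsov, G. Pihan and V. Vovchenko, arXiv:2607.01783.

[12] G. Pihan, R. Poberezhniuk, V. A. Kuznietsov and V. Vovchenko, arXiv:2608.10238.

[13] M. S. Pradeep and M. Stephanov, Phys. Rev. Lett. **130**, 162301 (2023).

[14] A. Bzdak, V. Koch and V. Vovchenko, Phys. Rev. C **112**, 024901 (2025), arXiv:2503.16405.

[15] C. M. Ko, V. Koch, Z. Lin, K. Redlich, M. Stephanov and X.-N. Wang, Phys. Rev. Lett. **86**, 5438 (2001).

[16] J. L. Lebowitz, J. K. Percus and L. Verlet, Phys. Rev. **153**, 250 (1967).

[17] V. V. Begun, M. I. Gorenstein, A. P. Kostyuk and O. S. Zozulya, arXiv:nucl-th/0410044.

[18] M. Kitazawa and M. Asakawa, Phys. Rev. C **85**, 021901 (2012).

[19] D. Bollweg *et al.* (HotQCD), Phys. Rev. D **104**, 074512 (2021).

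[20] A. Bazavov *et al.* (HotQCD), Phys. Rev. D **90**, 094503 (2014).
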